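\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\xb}{x_{\bullet}}
\newcommand{\xw}{x_{\circ}}
\newcommand{\yb}{y_{\bullet}}
\newcommand{\yw}{y_{\circ}}
\newcommand{\zb}{z_{\bullet}}
\newcommand{\zw}{z_{\circ}}
\newcommand{\tb}{t_{\bullet}}
\newcommand{\tw}{t_{\circ}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\pN}{\mathsf{N}}
\newcommand{\pS}{\mathsf{S}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\allowdisplaybreaks

\title{Counting unrooted maps without tree-decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fusy's explicit algebraic formulas for maps,
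2-connected maps and 3-connected maps on the sphere with a rotation
symmetry, in one and in two variables, and of the resulting bounds on
the cost of counting unrooted maps. The root is dropped at the start
and restored at the end by one differentiation. In between, the three
families are related by two substitutions, two logarithms and, for
half-turns, one geometric series. No decomposition-tree is needed, and
the calculations can be done by hand.
\end{abstract}

\maketitle

\section*{Introduction}

To count maps on the sphere up to orientation-preserving homeomorphisms,
one has to count their symmetries. Liskovets~\cite{Li81} put this in the
form
\[
2n\,c_n=c_n'+\sum_{k\geq 2}\phi(k)\,c_n^{(k)},
\]
where $\phi$ is Euler's function and $c_n$, $c_n'$, $c_n^{(k)}$ count the
unrooted, rooted and $k$-rooted maps with $n$ edges in a given family.
A \emph{$k$-rooted} map is a rooted map together with a cyclic group of
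$k$ automorphisms of the underlying unrooted map. Liskovets counted
unconstrained $k$-rooted maps through their quotients. The 2-connected
case is due to Liskovets and Walsh~\cite{LW83}, and the 3-connected case
was first treated by Walsh~\cite{Wa82}, by an iterative procedure.

Fusy~\cite{Fu07} then found explicit algebraic generating functions for
all three families. His proof, the only one we know of, attaches a
decomposition-tree to a quadrangulation, finds the part of the tree that
is fixed by the rotation, and locates the root with respect to it. The
hard case is that of half-turns of 3-connected maps. It takes a system
relating five families to five others, two auxiliary families, a
discussion in nine cases for the last equation, and antiderivatives in
two variables that have to be guessed.

Much of this work comes from the root. In this article we count symmetric
quadrangulations \emph{without} a root, dividing each by its number of
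residual symmetries. Two operations then suffice. The first is to empty
the maximal discs that are bounded by a short cycle and are not pierced
by the axis. The second, needed only for half-turns, is to cut along the
invariant 4-cycles. These cycles are nested, so the whole difference
between $k=2$ and $k\geq3$ is governed by one geometric series. The
outcome is the set of four short formulas of Proposition~\ref{prop:H},
from which all the 3-connected series follow by differentiation.

The tools have precedents. Emptying maximal short cycles is the
substitution method of Tutte~\cite{Tu63} and of Mullin and
Schellenberg~\cite{MS68}, and Lemma~\ref{lem:pockets} adapts to two poles
the non-overlapping argument given by Bouttier and Guitter~\cite{BG14}.
Division by the number of symmetries is built into the cycle index sums
of~\cite{Wa82,GLLW09}, where half-turns are handled through pole-reversing
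networks. Albenque, Fusy and Poulalhon~\cite{AFP14} intersect a short
cycle with its rotated image, and cut quotients of symmetric simple
quadrangulations along nested 2-cycles; this is the closest antecedent of
Lemmas~\ref{lem:essential} and~\ref{lem:belts}. The use of
quadrangulations, the two stages and the conventions are those
of~\cite{Fu07}, but no result of that paper is used. The only counting
results that we quote are the classical series of rooted maps.

\medskip
\noindent\textbf{Main results.}
Define series without constant term $\beta_i(\xb,\xw)$, $\eta_i(\yb,\yw)$
and $\gamma_i(\zb,\zw)$ by
\[
\begin{cases}\xb=\beta_1(1-\beta_1-2\beta_2)\\
\xw=\beta_2(1-2\beta_1-\beta_2),\end{cases}\ \
\begin{cases}\yb=\eta_1(1-\eta_2)^2\\ \yw=\eta_2(1-\eta_1)^2,\end{cases}\ \
\begin{cases}\gamma_1=\zb(1+\gamma_2)^2\\ \gamma_2=\zw(1+\gamma_1)^2.\end{cases}
\]
When the two variables are equal, these reduce to the series given by
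$\beta=x+3\beta^2$, $\eta=y/(1-\eta)^2$ and $\gamma=z(1+\gamma)^2$.
A rational function of a series $\alpha$ is called
\emph{$\alpha$-rational}, and likewise for a pair of series. We prove the
two theorems of~\cite{Fu07}.

\begin{theorem}[Fusy]\label{thm:alg}
Let $k\geq2$. Counted by the edges of their quotient, $k$-rooted maps have
a $\beta$-rational series, $k$-rooted 2-connected maps an $\eta$-rational
series, and $k$-rooted 3-connected maps a $\gamma$-rational series.
Counted by the vertices and faces of their quotient, they have
$(\beta_1,\beta_2)$-rational, $(\eta_1,\eta_2)$-rational and
$(\gamma_1,\gamma_2)$-rational series, respectively. All these series are
therefore algebraic. Their expressions, for each type of axis, are those
of Appendices~\ref{app:one} and~\ref{app:two}.
\end{theorem}

An \emph{operation} is an addition of two integers of $\cO(N)$ bits, or
the multiplication or division of such an integer by an integer of
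$\cO(\log N)$ bits.

\begin{theorem}[Fusy]\label{thm:cost}
The numbers of unrooted 2-connected and 3-connected maps with $n$ edges,
for all $n\leq N$, can be computed in $\cO(N\log N)$ operations. Their
numbers with $i+1$ vertices and $j+1$ faces, for all $i+j\leq N$, can be
computed in $\cO(N^2)$ operations.
\end{theorem}

\section{Definitions}

\subsection{Maps and quadrangulations}
A \emph{map} is a connected graph, with at least one edge unless we say
otherwise, embedded in the oriented sphere. It is \emph{rooted} by marking
an oriented edge or, equivalently, a corner. It is \emph{2-connected} if
its edges cannot be split into two nonempty sets that meet in a single
vertex. It is \emph{3-connected} if it has at least four vertices, has no
loop or multiple edge, and stays connected when any two vertices are
deleted.

A \emph{quadrangulation} is a map with all faces of degree 4, given with a
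proper colouring of its vertices in black and white. Isomorphisms preserve
orientation and colours. A quadrangulation is \emph{simple} if it has no
2-cycle. It is \emph{irreducible} if it is simple, has at least four faces,
and each of its 4-cycles bounds a face.

The classical \emph{angular bijection} turns the vertices, faces, edges and
corners of a map into the black vertices, white vertices, faces and edges
of a quadrangulation. It preserves automorphism groups, and it matches
2-connected maps with simple quadrangulations and 3-connected maps with
irreducible ones~\cite{MS68}. The simple quadrangulations with fewer than
four faces are the path with two edges, the 4-cycle and $K_{2,3}$. In any
simple quadrangulation other than the path, every face is bounded by a
4-cycle.

\subsection{Rotations}
The automorphisms of a quadrangulation $Q$ act freely on its edges. Given
a cyclic group of $k\geq2$ automorphisms, $Q$ can be drawn so that the
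group is generated by a rotation $\rho$ of angle $2\pi/k$~\cite{Li81}. The
two fixed points of $\rho$ are the \emph{poles}. A pole is a black vertex,
a white vertex or, only if $k=2$, the centre of a face, called a
\emph{polar} face. We say that it has type $b$, $w$ or $f$ accordingly.
All other vertices and faces have orbits of size $k$.

A \emph{$k$-axial quadrangulation of type $pq$} is a quadrangulation with
such a group and an ordering $(\pN,\pS)$ of the poles, where $\pN$ has type
$p$ and $\pS$ has type $q$. The automorphisms that fix both poles form a
cyclic group, whose order we write $k\,a(Q)$. Let $\eps\in\{0,1,2\}$ be the
number of polar faces and $m$ the number of orbits of other faces. Then $Q$
has $2m+\eps$ orbits of edges and, by Euler's relation, $m+\eps$ orbits of
non-polar vertices.

\subsection{Conventions for the generating functions}\label{sec:conv}
Write $x=(\xb,\xw)$, and similarly for $y$ and $z$. The \emph{weight} of an
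axial quadrangulation has a factor $\xb$ or $\xw$ for each orbit of black or
white non-polar vertices. As a normalisation, it is divided by $\xw$ for
types $bf$ and $fb$, by $\xb$ for types $wf$ and $fw$, and by $\xb\xw$ for
type $ff$. The weight is thus a monomial of degree $m$, and $m$ is the
number of whole edges in the quotient of the corresponding map. Hence the
series in one variable are obtained by setting $\xb=\xw$.

Fix $k$. The \emph{axial series} $\hF_{pq}(x)$ is the sum of
$\mathrm{weight}(Q)/a(Q)$ over all $k$-axial quadrangulations of type $pq$.
The series $\hG_{pq}(y)$ and $\hH_{pq}(z)$ are the same sums over simple
and over irreducible quadrangulations. The series $F_{pq}$, $G_{pq}$,
$H_{pq}$ of Theorem~\ref{thm:alg} are the sums of the weights of the
$k$-rooted objects whose unordered poles have types $p$ and $q$. We add an
exponent $(k)$ only when it is needed. Since poles and colours can be
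exchanged, it is enough to treat the types $bb$, $bw$, $bf$ and $ff$.

Let $\theta$ be the operator that multiplies a monomial by its degree. For
series in $x$ it is $\xb\partial_\bullet+\xw\partial_\circ$, where
$\partial_\bullet$ and $\partial_\circ$ are the partial derivatives.

\begin{lemma}\label{lem:root}
For $C\in\{F,G,H\}$,
\[
C_{bb}=\theta\hC_{bb},\quad C_{bw}=2\theta\hC_{bw},\quad
C_{bf}=(2\theta+1)\hC_{bf},\quad C_{ff}=(\theta+1)\hC_{ff}.
\]
\end{lemma}

\begin{proof}
A $k$-axial quadrangulation has $(2m+\eps)/a(Q)$ distinct rootings. When
$p=q$, each $k$-rooted object is obtained twice, once for each ordering of
its poles.
\end{proof}

The factors $1/a(Q)$ behave well under substitution. Suppose that $Q$
canonically determines an axial quadrangulation $Q_0$, from which it is
rebuilt by inserting one object in each orbit of edges or of non-polar
faces. The automorphisms of $Q$ that fix the poles are those of $Q_0$ that
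also preserve the inserted objects. By the orbit-stabiliser theorem, the
total contribution of the $Q$ with a given $Q_0$ is
$\mathrm{weight}(Q_0)/a(Q_0)$ times the series of all choices of objects.
For the same reason, cyclic sequences of $d$ objects with series $L$,
repeated $k$ times around the axis, contribute $L^d/d$.

\subsection{Burnside's formula}
Let $c_{ij}$ count the unrooted maps with $i+1$ vertices and $j+1$ faces in
one of the three families, and let $C(x)$ count the rooted ones, with weight
$\xb^i\xw^j$. Such a map has $2(i+j)/|\mathrm{Aut}|$ rootings, and each
cyclic subgroup of order $k$ has $\phi(k)$ generators. Writing
$x^k=(\xb^k,\xw^k)$, we get
\begin{multline}\label{eq:burnside}
\sum_{i,j}2(i+j)c_{ij}\xb^i\xw^j
=C(x)+\xw C_{bf}(x^2)+\xb C_{wf}(x^2)+\xb\xw C_{ff}(x^2)\\
+\sum_{k\geq2}\phi(k)\Bigl(\frac{\xb}{\xw}C^{(k)}_{bb}(x^k)
+C^{(k)}_{bw}(x^k)+\frac{\xw}{\xb}C^{(k)}_{ww}(x^k)\Bigr).
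\end{multline}

\subsection{Rooted maps and changes of variables}
Put $\Delta=1+\gamma_1+\gamma_2$. The series $F$ of rooted
maps~\cite{Tu68,Ar87}, $G$ of rooted 2-connected maps~\cite{BT64} and $H$
of rooted 3-connected maps~\cite{MS68} are given by
\begin{align}
\xb\xw(1+F)&=\beta_1\beta_2(1-2\beta_1-2\beta_2),\label{eq:F}\\
G&=\eta_1+\eta_2-3\eta_1\eta_2,\label{eq:G}\\
H&=\zb\zw\Bigl(\frac1{1+\zb}+\frac1{1+\zw}-1
-\frac{(1+\gamma_1)^2(1+\gamma_2)^2}{\Delta^3}\Bigr).\label{eq:H}
\end{align}
Set $M=1+F(x)$ and $T=(G(y)-\yb-\yw)/(\yb\yw)$. From now on the variables
are linked by the usual substitutions
\[
y=(\xb M^2,\xw M^2),\qquad z=(\yb T,\yw T),
\]
which are invertible because $M$ and $T$ have constant term 1. We have
\begin{gather}
1-\beta_1-2\beta_2=\frac{1-\eta_2}{M},\quad
1-2\beta_1-\beta_2=\frac{1-\eta_1}{M},\quad
1-\beta_1-\beta_2=\frac{1-\eta_1\eta_2}{M},\label{eq:xy}\\
\eta_1=\gamma_1/\Delta,\qquad\eta_2=\gamma_2/\Delta.\label{eq:yz}
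\end{gather}
To check~\eqref{eq:xy}, let $\mu=1+G(y)$. By~\eqref{eq:G}, the three
identities hold with $\beta_1,\beta_2,M$ replaced by
$\eta_1(1-\eta_2)/\mu$, $\eta_2(1-\eta_1)/\mu$ and $\mu$. The first two
identities show that these two fractions are $\beta_1$ and $\beta_2$
evaluated at $y/\mu^2$. Then~\eqref{eq:F} gives $M(y/\mu^2)=\mu$, so
$y/\mu^2=x$ and $\mu=M$. To check~\eqref{eq:yz}, note that
$T=(1-\eta_1-\eta_2)/((1-\eta_1)(1-\eta_2))^2$ by~\eqref{eq:G}. It follows
that the series $\eta_i/(1-\eta_1-\eta_2)$ satisfy the equations defining
the $\gamma_i$.

\subsection{Unconstrained maps}

\begin{proposition}\label{prop:F}
The axial series of all quadrangulations are
\begin{align*}
\hF_{bb}&=\log\frac{1-\beta_1-\beta_2}{1-\beta_1-2\beta_2},&
\hF_{bw}&=\log\frac1{1-\beta_1-\beta_2},\\
\hF_{bf}&=\frac1{1-2\beta_1-\beta_2},&
\hF_{ff}&=\frac1{(1-\beta_1-2\beta_2)(1-2\beta_1-\beta_2)}.
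\end{align*}
\end{proposition}

\begin{proof}
We use Liskovets' quotient~\cite{Li81}, on the side of maps. The quotient
by $\rho$ is a map with an ordered pair of distinct marks. A mark is a
vertex, a face, or a pendant half-edge in a corner, according as the pole
has type $b$, $w$ or $f$. The quotient may be the map without edges,
provided that it carries a half-edge. This correspondence is a bijection,
whose inverse is the $k$-fold cover branched at the marks, and $a(Q)$ is the
number of automorphisms of the marked quotient.

The series $A=\xb\xw M$ counts rooted maps, including the one without
edges, by all their vertices and faces. A map with $n$ edges has degree
$n+2$ in $A$. A half-edge serves as a root, and leaves $2n+1$ corners for a
second half-edge. Marked vertices and faces carry no weight. Hence
\begin{equation}\label{eq:quot}
\begin{aligned}
\xw\hF_{bf}&=\partial_\bullet A,&\qquad \xb\xw\hF_{ff}&=(2\theta-3)A,\\
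2\theta\hF_{bb}&=\partial_\bullet^2A,&
2\theta\hF_{bw}&=\partial_\circ\partial_\bullet A-1.
\end{aligned}
\end{equation}
Put $U=1-2\beta_1-2\beta_2$ and $J_\beta=U^2-4\beta_1\beta_2$.
Differentiating the equations defining the $\beta_i$, and
then~\eqref{eq:F}, gives
\begin{gather*}
J_\beta\,d\beta_1=U\,d\xb+2\beta_1\,d\xw,\qquad
J_\beta\,d\beta_2=2\beta_2\,d\xb+U\,d\xw,\\
dA=\beta_2\,d\xb+\beta_1\,d\xw.
\end{gather*}
So the four right-hand sides of~\eqref{eq:quot} are $\beta_2$,
$\beta_1\beta_2$, $2\beta_2/J_\beta$ and $U/J_\beta-1$. This gives
$\hF_{bf}$ and $\hF_{ff}$. The same differentials yield
\[
2\theta\log(1-\beta_1-\beta_2)=1-\frac{U}{J_\beta},\qquad
2\theta\log(1-\beta_1-2\beta_2)=1-\frac{U+2\beta_2}{J_\beta}.
\]
This gives $\hF_{bb}$ and $\hF_{bw}$, which have no constant term.
\end{proof}

\section{Short cycles}

Let $Q$ be a $k$-axial quadrangulation. Cycles have no repeated vertex, and
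the two \emph{sides} of a cycle are open discs. A cycle is
\emph{essential} if each side contains a pole. An \emph{$\ell$-pocket} is
the closure of a side of an $\ell$-cycle, when this side contains no pole.
Thus every cycle is essential or bounds a pocket.

\subsection{Essential cycles}
A \emph{belt} is a $\rho$-invariant 4-cycle that passes through no pole.
Its two black vertices form an orbit, and so do its two white vertices.
Hence belts exist only for $k=2$.

\begin{lemma}\label{lem:essential}
\leavevmode
\begin{enumerate}
\item[(a)] No 2-cycle is essential.
\item[(b)] Belts are essential. If a 4-cycle is essential, then $k=2$ and
the cycle has the form $(u,v,\rho u,v')$, where $(u,v,\rho u,\rho v)$ and
$(u,v',\rho u,\rho v')$ are belts.
\item[(c)] If $Q$ is simple, its belts do not cross, so they are linearly
ordered from $\pN$ to $\pS$.
\end{enumerate}
\end{lemma}

\begin{proof}
An essential cycle $C$ meets $\rho C$. Otherwise their sides containing
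$\pN$ would be strictly nested, although they have the same number of
faces. So $C$ contains two vertices $u$ and $\rho u$, which are distinct
and have the same colour. This proves~(a), and shows that an essential
4-cycle has the form $(u,v,\rho u,v')$.

Consider any path $(u,v,\rho u)$ that avoids the poles, and let $\alpha$ be
the variation of longitude along it. Then $\alpha\equiv2\pi/k$ modulo
$2\pi$. The $k$ images of the path form a cycle, so
$k\alpha\in\{0,\pm2\pi\}$. If $k\geq3$, this forces $\alpha=2\pi/k$, so
$(u,v,\rho u,v')$ has winding number zero and cannot be essential. If
$k=2$, then $\alpha=\pm\pi$, and the two images form a belt with winding
number $\pm1$. This proves~(b).

In a simple quadrangulation a belt is determined by its two orbits of
vertices, so distinct belts $B$ and $B'$ share at most one orbit. Then
$B'\setminus B$ is connected, or consists of two arcs exchanged by $\rho$.
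Since $\rho$ preserves each side of $B$, the set $B'\setminus B$ lies in
one side. This proves~(c).
\end{proof}

\subsection{Pockets}

\begin{lemma}\label{lem:pockets}
Let $\ell\in\{2,4\}$. Suppose that $Q$ has no cycle shorter than $\ell$ and
no $\ell$-cycle through both poles. Then the $\ell$-pockets that are maximal
for inclusion have disjoint interiors.
\end{lemma}

\begin{proof}
Let $A$ and $B$ be $\ell$-pockets whose interiors meet, neither containing
the other. We show that $A\cup B$ is an $\ell$-pocket. The contour
$\partial B$ meets the interior of $A$, since otherwise $A\subset B$. It
also meets the complement of $A$. Otherwise this complement would be
interior to $B$, and both poles would lie on $\partial A$.

So $\partial B$ has an arc inside $A$ and an arc outside $A$, each joining
two distinct vertices of $\partial A$. Each arc closes a cycle with a part
of $\partial A$ of length at most $\ell/2$. It therefore has length at
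least $\ell/2$, with equality only if its ends are opposite on
$\partial A$. Hence $\partial B$ consists of these two arcs, and
$\partial A\cup\partial B$ consists of four paths of length $\ell/2$ with
the same ends. They cut the sphere into four lunes, three of which make up
$A\cup B$. This is a disc bounded by an $\ell$-cycle. Its interior is the
union of the interiors of $A$ and $B$, and so contains no pole.
\end{proof}

\section{Using 2-cycles to enumerate unrooted 2-connected maps}

A \emph{lens} is either a single edge or a quadrangulated disc bounded by a
2-cycle. It is weighted by its inner vertices. Gluing together the two
outer edges of such a disc gives an arbitrary rooted quadrangulation, so
the series of lenses is $M$. Note also that the poles of a simple axial
quadrangulation are never adjacent, as an edge between them would have $k$
parallel images.

\begin{proposition}\label{prop:G}
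The axial series of simple quadrangulations are
\begin{align*}
\hG_{bb}&=\log\frac{1-\eta_1\eta_2}{1-\eta_2},&
\hG_{bw}&=\log\frac1{1-\eta_1\eta_2},\\
\hG_{bf}&=\frac1{1-\eta_1},&
\hG_{ff}&=\frac1{(1-\eta_1)(1-\eta_2)}.
\end{align*}
\end{proposition}

\begin{proof}
Let $Q$ be any $k$-axial quadrangulation. Suppose first that its poles are
adjacent, so that they are a black and a white vertex. Let $L$ count the
lenses with at least one face and no inner edge between the outer vertices.
Cutting a lens along such edges gives $M=1/(1-L)$. The $kd$ edges between
the poles, $d\geq1$, cut $Q$ into a cyclic sequence of lenses counted by
$L$. This case contributes $\sum_d L^d/d=\log M$.

Suppose now that the poles are not adjacent. By
Lemmas~\ref{lem:essential}(a) and~\ref{lem:pockets}, every 2-cycle bounds a
pocket, and the maximal 2-pockets have disjoint interiors. Two of them
share no edge either: their union would be a larger pocket or the whole
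sphere, and in the latter case both poles would lie on a 2-cycle.
Collapsing each maximal 2-pocket into an edge therefore gives a simple
$k$-axial quadrangulation $Q_0$ with the same poles.

Conversely, take any simple $Q_0$ and replace each of its $2m+\eps$ orbits
of edges by copies of a lens. The poles remain non-adjacent. Every 2-cycle
has one side within an inserted lens, and its other side contains a pole.
So the maximal 2-pockets are the inserted lenses other than single edges,
and we recover $Q_0$ and the lenses. Altogether,
\[
\hF_{bw}(x)=\hG_{bw}(y)+\log M,\qquad
\hF_{pq}(x)=M^{\eps}\,\hG_{pq}(y)\quad\text{for }pq\in\{bb,bf,ff\}.
\]
It remains to insert~\eqref{eq:xy} into Proposition~\ref{prop:F}.
\end{proof}

\section{Using 4-cycles to enumerate unrooted 3-connected maps}

In this section all quadrangulations are simple and $k$-axial. We put
$\delta=1$ if $k=2$ and $\delta=0$ otherwise.

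\subsection{Cutting along belts}
The quadrangulations with $m=0$ are called \emph{trivial}. They are the
path with two edges and the 4-cycle with two polar faces, and they have
weight~1. In a nontrivial quadrangulation the contour of each polar face is
a belt. We call $Q$ \emph{prime} if it is nontrivial and has no other belt,
and we let $P_{pq}(y)$ be the axial series of prime quadrangulations.

\begin{lemma}\label{lem:belts}
We have
\begin{align*}
P_{bb}&=\hG_{bb}-\delta\,\eta_1\eta_2\frac{1-\eta_1}{1-\eta_2},&
P_{bw}&=\hG_{bw}-\delta\,\eta_1\eta_2,\\
P_{bf}&=\eta_1(1-\eta_2),&
P_{ff}&=\eta_1+\eta_2-\eta_1\eta_2.
\end{align*}
\end{lemma}

\begin{proof}
For $k\geq3$ there are no belts, so let $k=2$. To cut along a belt is to
form two quadrangulations, by emptying one side or the other; the emptied
side becomes a polar face. By Lemma~\ref{lem:essential}(c), a nontrivial $Q$
of type $pq$ is either prime or is cut by its belts into a sequence of
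primes of types $pf,ff,\dots,ff,fq$.

Conversely, any such sequence can be glued along its polar faces. The two
ways of making one gluing differ by $\rho$, so they give the same result.
This result is simple, because in each piece an edge between two corners of
a face is a side of that face. By Lemma~\ref{lem:essential}(c), its only
belts are those of the pieces. Moreover $a(Q)=1$ as soon as $Q$ has a belt.
Indeed an automorphism that fixes the poles preserves the order of the
belts, so it rotates each belt onto itself, and only two rotations of a
4-cycle preserve colours.

Each gluing merges two black orbits and two white orbits. With the
normalisation of Section~\ref{sec:conv}, we obtain
\begin{align*}
\hG_{ff}&=\frac1{1-P_{ff}},&
\hG_{bw}&=P_{bw}+P_{bf}\,\hG_{ff}\,P_{wf},\\
\hG_{bf}&=1+P_{bf}\,\hG_{ff},&
\hG_{bb}&=P_{bb}+\frac{\yw}{\yb}\,P_{bf}^2\,\hG_{ff}.
\end{align*}
With Proposition~\ref{prop:G}, the left column gives $P_{ff}$, $P_{bf}$
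and, by symmetry, $P_{wf}=\eta_2(1-\eta_1)$. The right column then gives
$P_{bw}$ and $P_{bb}$.
\end{proof}

\subsection{Thin primes}
A vertex is \emph{next to} a pole if it is a neighbour of the polar vertex
or a corner of the polar face. We call $Q$ \emph{thin} if some vertex is
next to both poles. The 4-cycle and $K_{2,3}$ are thin for each of their
rotations.

A \emph{tile} is a quadrangulated disc without multiple edges, bounded by a
4-cycle with one black corner distinguished. It is weighted by its inner
vertices. Tiles are rooted simple quadrangulations with at least two faces,
so their series is $T$. No inner edge of a tile joins two corners, so
filling faces with tiles creates no multiple edge.

A \emph{diagonal} of a tile is a path of length 2 that joins two opposite
corners through an inner vertex; it has the colour of this vertex. By
planarity, a tile cannot have diagonals of both colours. Let $T_\bullet$
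count the tiles without black diagonal, and $T_\circ$ those without white
diagonal. Cutting along the black diagonals gives
$T=T_\bullet/(1-\yb T_\bullet)$, and similarly for white. Hence
\[
\tb:=\yb T_\bullet=\frac{\zb}{1+\zb},\qquad
\tw:=\yw T_\circ=\frac{\zw}{1+\zw}.
\]

\begin{lemma}\label{lem:thin}
The axial series of thin primes of types $bb$, $bw$, $bf$, $ff$ are,
respectively,
\[
\log(1+\zw)-\delta\,\zw\tb,\qquad 0,\qquad \tb,\qquad \tb+\tw.
\]
\end{lemma}

\begin{proof}
Let $u$ be next to both poles; so is $\rho u$. The colours rule out type
$bw$. A belt is essential, so it meets the curve that goes from $\pN$ to
$u$ to $\pS$ along edges or through polar faces. Thus every belt passes
through $u$ and $\rho u$.

For type $bb$, the paths through the $kd$ common neighbours of the poles,
$d\geq1$, cut $Q$ into a cyclic sequence of arbitrary tiles without white
diagonal. This gives $\sum_d\tw^d/d=\log(1+\zw)$. A belt must contain all
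these common neighbours. So there is a belt exactly when $k=2$, $d=1$ and
the tile has a black diagonal. These cases have total weight
$\yw(T-T_\bullet)=\zw\tb$.

For types $bf$ and $ff$, take the paths of length 2 from $u$ to $\rho u$
that pass through a polar vertex or along a polar face. They cut the sphere
into the polar faces and two copies of an arbitrary tile, exchanged by
$\rho$. Then $Q$ is prime exactly when this tile has no diagonal from $u$ to
$\rho u$. If $u$ is white, the weight of $Q$ is $\yb$ times that of the
tile, and we get $\tb$. The vertex $u$ can be black only for type $ff$, and
then we get $\tw$. The two cases are disjoint, since two polar faces that
share corners of both colours make $Q$ trivial.
\end{proof}

\subsection{The other primes}

\begin{lemma}\label{lem:core}
The primes that are not thin are obtained, each in a unique way, from an
irreducible $k$-axial quadrangulation by filling each orbit of non-polar
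faces with copies of a tile. Their axial series is therefore $\hH_{pq}(z)$.
\end{lemma}

\begin{proof}
Let $Q$ be prime and not thin. No 4-cycle passes through both poles, since
the poles would be opposite on it and $Q$ would be thin. Let
$(u,v,\rho u,v')$ be an essential 4-cycle. The two belts given by
Lemma~\ref{lem:essential}(b) bound polar faces, as $Q$ is prime. They bound
the same one, as $u$ is not next to both poles. So $v'=\rho v$, and
\emph{every essential 4-cycle bounds a polar face}.

Each non-polar face is a 4-pocket. By Lemma~\ref{lem:pockets}, the maximal
4-pockets and the polar faces cover the sphere and have disjoint interiors.
They are thus the faces of a simple $k$-axial quadrangulation
$Q_0\subset Q$ with the same poles. A 4-cycle of $Q_0$ is either essential
or contained in a maximal pocket, and in both cases it bounds a face of
$Q_0$. Since $Q$ is not thin, neither is $Q_0$, so $Q_0$ is not the 4-cycle
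or $K_{2,3}$. Hence $Q_0$ is irreducible.

Conversely, let $Q$ be obtained by filling an irreducible $Q_0$, whose faces
we view as closed discs. We claim:
\begin{itemize}
\item[$(*)$] if $u,v$ are opposite corners of a face $A$ of $Q_0$, then no
other face of $Q_0$ contains both, and no vertex of $Q$ outside $A$ is
adjacent to both.
\end{itemize}
Otherwise $u$ and $v$ would have three common neighbours in $Q_0$. By
irreducibility the three resulting lunes would be faces, and $Q_0$ would
have only three faces.

It follows that \emph{every 4-cycle of $Q$ lies in a face of $Q_0$}. This is
clear for a cycle of $Q_0$. Any other 4-cycle has a vertex in the interior
of some face $A$. It could leave $A$ only through two opposite corners with
a common neighbour outside $A$, which $(*)$ forbids.

Suppose that $u$, and hence $\rho u$, is next to both poles of $Q$. If one
pole is the centre of a face $A$, then $u$ and $\rho u$ are opposite corners
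of $A$, and the other pole contradicts $(*)$. Otherwise the 4-cycle
$(\pN,u,\pS,\rho u)$ lies in a face $A$ with opposite corners $\pN$ and
$\pS$, and the face $\rho A\neq A$ contradicts $(*)$. So $Q$ is not thin.

Finally, let $C$ be a 4-cycle of $Q$ that does not bound a polar face. One
side of $C$ lies in a non-polar face of $Q_0$ and contains no pole, so $C$
is not a belt. The other side contains a pole, because $C$ does not pass
through both. Hence $Q$ is prime, and its maximal 4-pockets are the
non-polar faces of $Q_0$. This proves uniqueness.

The fillings multiply the weight of $Q_0$, which has degree $m$, by $T^m$.
This replaces $y$ by $z$.
\end{proof}

\subsection{Obtaining the series}
Subtracting the thin primes from all primes gives the following.

\begin{proposition}\label{prop:H}
With $\eta_i=\gamma_i/\Delta$, the axial series of irreducible
quadrangulations are
\begin{align*}
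\hH_{bb}&=\log\frac{1-\eta_1\eta_2}{(1-\eta_2)(1+\zw)}
+\delta\Bigl(\frac{\zb\zw}{1+\zb}
-\eta_1\eta_2\frac{1-\eta_1}{1-\eta_2}\Bigr),\\
\hH_{bw}&=\log\frac1{1-\eta_1\eta_2}-\delta\,\eta_1\eta_2,\\
\hH_{bf}&=\eta_1(1-\eta_2)-\frac{\zb}{1+\zb},\\
\hH_{ff}&=\eta_1+\eta_2-\eta_1\eta_2-\frac{\zb}{1+\zb}-\frac{\zw}{1+\zw}.
\end{align*}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $J_\eta=1-\eta_1-\eta_2-3\eta_1\eta_2$ and
$J_\gamma=\Delta-3\gamma_1\gamma_2$. The defining equations give, in the
variables $x$, $y$ and $z$ respectively,
\[
\theta\beta_1=\frac{U\xb+2\beta_1\xw}{J_\beta},\quad
\theta\eta_1=\frac{\eta_1(1-\eta_1)(1+\eta_2)}{J_\eta},\quad
\theta\gamma_1=\frac{\gamma_1(1+\gamma_1)(1+3\gamma_2)}{J_\gamma},
\]
and the symmetric formulas. So if $R$ is rational in one of the three pairs,
then so are $\theta R$ and $\theta\log R$. In
Propositions~\ref{prop:F}, \ref{prop:G} and~\ref{prop:H}, logarithms occur
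only for types $bb$ and $bw$, where Lemma~\ref{lem:root} applies a multiple
of $\theta$. Hence all the $k$-rooted series are rational in the relevant
pair. Carrying out the differentiation gives Appendix~\ref{app:two}, and
identifying the two variables gives Appendix~\ref{app:one}.
\end{proof}

\subsection{Complexity result}

\begin{lemma}\label{lem:coef}
Let $R$ be a fixed $(\eta_1,\eta_2)$-rational or
$(\gamma_1,\gamma_2)$-rational series, analytic at the origin and with
integer coefficients. Its coefficients of degree at most $N$ can be computed
in $\cO(N^2)$ operations. In one variable, $\cO(N)$ operations suffice.
\end{lemma}

\begin{proof}
Both pairs satisfy a system $\tau_1=\zb(1+c\tau_2)^{2c}$,
$\tau_2=\zw(1+c\tau_1)^{2c}$ with $c=\pm1$. The Lagrange--Good
formula~\cite{Go60} gives, for $r,s\geq0$,
\[
[\zb^i\zw^j]\,\frac{\tau_1^r\tau_2^s}{K}
=c^{\,i+j-r-s}\binom{2cj}{i-r}\binom{2ci}{j-s},\qquad
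K=1-\frac{4\tau_1\tau_2}{(1+c\tau_1)(1+c\tau_2)}.
\]
Fix $r$ and $s$. In each row $i$, the nonzero entries form an interval. For
$j\geq1$, one passes from a nonzero entry to the next by $\cO(1)$
multiplications and exact divisions by integers of absolute value $\cO(N)$.
The first two nonzero entries can be computed directly in $\cO(N)$
operations. So this table costs $\cO(N^2)$.

The field $\mathbb{Q}(\tau_1,\tau_2)$ is algebraic over
$\mathbb{Q}(\zb,\zw)$, so it is spanned by the monomials
$\tau_1^r\tau_2^s$. Expanding $KR$ and clearing denominators gives a finite
sum
\[
DR=\sum_{r,s}D_{rs}\,\tau_1^r\tau_2^s/K,\qquad
D,D_{rs}\in\mathbb{Z}[\zb,\zw],\quad D\neq0.
\]
Hence $DR$ can be computed up to degree $N+\deg D$ in $\cO(N^2)$ operations.
Order monomials by degree and then lexicographically, and let $z^\lambda$ be
the least monomial of $D$. The coefficient of $z^{\lambda+\nu}$ in $DR$
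determines that of $z^\nu$ in $R$ from $\cO(1)$ earlier coefficients of $R$,
in $\cO(1)$ operations. All these integers have $\cO(N)$ bits, since the
series are analytic at the origin.

In one variable the argument is the same, with the single row
$[z^n]\,\tau^r/K=c^{\,n-r}\binom{2cn}{n-r}$, where now
$K=1-2\tau/(1+c\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
The $k$-rooted series do not depend on $k$ for $k\geq3$. So
formula~\eqref{eq:burnside} involves a bounded number of series, and
Lemma~\ref{lem:coef} applies to each of them, by~\eqref{eq:G}, \eqref{eq:H}
and Theorem~\ref{thm:alg}. The values $\phi(k)$, $k\leq N$, are found by a
sieve in $\cO(N\log N)$ operations. The term of order $k$ contributes
$\cO(N/k)$ coefficients in one variable and $\cO(N^2/k^2)$ in two. Summing
over $k\leq N$ gives $\cO(N\log N)$ and $\cO(N^2)$.
\end{proof}

\section{Conclusion}

Once the root is removed, the symmetric maps of the three families are
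related by substitutions, up to the few configurations in which the two
poles are close to each other. The proof also explains how the series depend
on $k$. The order of the rotation matters only when a short cycle can go
around the axis. By Lemma~\ref{lem:essential}, this never happens for
2-cycles, and it happens for 4-cycles only when $k=2$.

\appendix

\section{Enumeration with respect to the number of edges}\label{app:one}

The subscript $v$ stands for a vertex of either colour, so that
$C_{vv}=C_{bb}+C_{bw}+C_{ww}$ and $C_{vf}=C_{bf}+C_{wf}$. As
in~\cite{Fu07}, we split each 3-connected series with a pole of type $f$ in
two parts. The part with a subscript $\ff'$ counts the maps whose root edge
is crossed by the axis, and the other part counts the rest. Each such edge
carries one orbit of roots, so the proof of Lemma~\ref{lem:root} gives
\[
H_{b\ff'}=\hH_{bf},\quad H_{b\ff}=2\theta\hH_{bf},\quad
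H_{\ff\ff'}=\hH_{ff},\quad H_{\ff\ff}=\theta\hH_{ff}.
\]

\subsection{Maps}
\[
F_{vv}=\frac{6\beta}{1-6\beta},\quad
F_{vf}=\frac{2}{(1-3\beta)(1-6\beta)},\quad
F_{ff}=\frac{1}{(1-3\beta)^2(1-6\beta)}.
\]

\subsection{2-connected maps}
\[
G_{vv}=\frac{2\eta}{1-3\eta},\qquad
G_{vf}=\frac{2}{1-3\eta},\qquad
G_{ff}=\frac{1}{(1-\eta)(1-3\eta)}.
\]

\subsection{3-connected maps}
\begin{align*}
H_{vv}^{\geq3}&=\frac{2\gamma}{(1-\gamma)(1+2\gamma)}-\frac{2z}{1+z},\\
H_{vv}^{(2)}&=H_{vv}^{\geq3}+\frac{2z^2(2+z)}{(1+z)^2}
-\frac{8\gamma^2(1+\gamma)}{(1-\gamma)(1+2\gamma)^3},\\
H_{v\ff'}&=\frac{2\gamma(1+\gamma)}{(1+2\gamma)^2}-\frac{2z}{1+z},\qquad
H_{v\ff}=\frac{4\gamma(1+\gamma)}{(1-\gamma)(1+2\gamma)^3}
-\frac{4z}{(1+z)^2},\\
H_{\ff\ff'}&=\frac{1-z}{1+z}-\frac{(1+\gamma)^2}{(1+2\gamma)^2},\qquad
H_{\ff\ff}=\frac{2\gamma(1+\gamma)^2}{(1-\gamma)(1+2\gamma)^3}
-\frac{2z}{(1+z)^2}.
\end{align*}

\section{Enumeration with respect to vertices and faces}\label{app:two}

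The series of types $ww$ and $wf$ are obtained from those of types $bb$ and
$bf$ by exchanging the indices $1,2$ and the two colours.

\subsection{Maps}
With $J_\beta=(1-2\beta_1-2\beta_2)^2-4\beta_1\beta_2$,
\begin{align*}
F_{bb}&=\frac{\beta_2}{J_\beta},&
F_{bw}&=\frac{1-2\beta_1-2\beta_2}{J_\beta}-1,\\
F_{bf}&=\frac{1-2\beta_2}{(1-2\beta_1-\beta_2)J_\beta},&
F_{ff}&=\frac{1-\beta_1-\beta_2}
{(1-\beta_1-2\beta_2)(1-2\beta_1-\beta_2)J_\beta}.
\end{align*}

\subsection{2-connected maps}
With $J_\eta=1-\eta_1-\eta_2-3\eta_1\eta_2$,
\begin{align*}
G_{bb}&=\frac{\eta_2(1-\eta_1)}{J_\eta},&
G_{bw}&=\frac{4\eta_1\eta_2}{J_\eta},\\
G_{bf}&=\frac{(1+\eta_1)(1-\eta_2)}{(1-\eta_1)J_\eta},&
G_{ff}&=\frac{1-\eta_1\eta_2}{(1-\eta_1)(1-\eta_2)J_\eta}.
\end{align*}

\subsection{3-connected maps}
Let $\Delta=1+\gamma_1+\gamma_2$ and $J_\gamma=\Delta-3\gamma_1\gamma_2$.
The differentiation is shortened by the identity
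$\theta\log(\gamma_1\gamma_2/\Delta^2)
=2(\Delta^2-\gamma_1\gamma_2)/(\Delta J_\gamma)$. We find
\begin{align*}
H_{bw}^{\geq3}&=\frac{4\gamma_1\gamma_2}{\Delta J_\gamma},\qquad
H_{bw}^{(2)}=\frac{4\gamma_1^2\gamma_2^2}{\Delta^3J_\gamma},\qquad
H_{bb}^{\geq3}=\frac{\gamma_2(1+\gamma_2)}{\Delta J_\gamma}
-\frac{\zw}{1+\zw},\\
H_{bb}^{(2)}&=H_{bb}^{\geq3}+\frac{\zb\zw(2+\zb)}{(1+\zb)^2}
-\frac{\gamma_1\gamma_2(1+\gamma_2)
\bigl(2\Delta^2-2\gamma_1\gamma_2+(\gamma_2-\gamma_1)\Delta\bigr)}
{(1+\gamma_1)\Delta^3J_\gamma},\\
H_{b\ff'}&=\frac{\gamma_1(1+\gamma_1)}{\Delta^2}-\frac{\zb}{1+\zb},\\
H_{b\ff}&=\frac{2\gamma_1(1+\gamma_1)
\bigl((1+\gamma_2)^2+\gamma_1(1-\gamma_2)\bigr)}{\Delta^3J_\gamma}
-\frac{2\zb}{(1+\zb)^2},\\
H_{\ff\ff'}&=\frac1{1+\zb}+\frac1{1+\zw}-1
-\frac{(1+\gamma_1)(1+\gamma_2)}{\Delta^2},\\
H_{\ff\ff}&=\frac{(1+\gamma_1)(1+\gamma_2)
\bigl((\gamma_1+\gamma_2)\Delta+2\gamma_1\gamma_2\bigr)}{\Delta^3J_\gamma}
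-\frac{\zb}{(1+\zb)^2}-\frac{\zw}{(1+\zw)^2}.
\end{align*}
In~\cite{Fu07} these series are written over a common denominator, with
$\zb=\gamma_1/(1+\gamma_2)^2$ and $\zw=\gamma_2/(1+\gamma_1)^2$.

\end{document}
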